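# AN ELEMENTARY PROOF OF GLOBEVNIK'S THEOREM ON FUNCTIONS ANALYTIC ON CIRCLES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Globevnik proved that a continuous function on the closed unit disc is holomorphic inside if it extends holomorphically from the circles centered at the origin and from the circles of radius at least $\tau$, $\tau<1/2$, that touch the unit circle from within at a given point. We derive this from Cauchy's formula in one variable by computing one area integral in two ways.

## 1. Introduction and the main result

Throughout, $\Delta=\{|z|<1\}$, $b\Delta$ is the unit circle, and $dA$ is area measure. A function *extends holomorphically* from a circle if it agrees there with a function that is continuous on the corresponding closed disc and holomorphic in its interior.

Concentric circles alone do not test analyticity. The function $z^2/\overline z$, with value $0$ at the origin, is continuous and nowhere holomorphic, although it has the extension $z^3/R^2$ from each circle $|z|=R$ [G1]. Globevnik showed that a second family, made of tangent circles, rules out all such examples. We give a short proof of his result [G2, Theorem 1.1].

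**THEOREM 1.1** *Fix $p\in b\Delta$ and $\tau<1/2$. A continuous function $f$ on $\overline\Delta$ is holomorphic on $\Delta$ provided that it extends holomorphically from*

*(i) all circles $|z|=R$, $0<R\le 1$, and*

*(ii) all circles in $\overline\Delta$ through $p$ whose radius is at least $\tau$.*

The proof in [G2] adapts the method that Tumanov [T] devised for circles that are not nested. The function is lifted to two real hypersurfaces in $\mathbb C^2$. After a study of their intersections and slices, the two lifts are glued into one CR function. Lewy's argument extends this function into the slices, and a passage to the limit and Liouville's theorem show that it is constant on some of them. Analyticity is then propagated along the circles. The later papers [G3, G4] follow the same scheme. Agranovsky [A] treats the family of all concentric and all tangent circles by an argument principle, under additional regularity assumptions on $f$.

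Our proof stays in the plane and uses only Cauchy's formula, elementary integration and the identity theorem. We integrate $f(z)h(z)/(a-\overline z)$ over $\Delta$, where $h$ is entire and $a>1$, first along the circles (i) and then along the circles (ii). An explicit choice of $h$ then shows that, at a small $x>0$, the extension of $f$ from $|z|=R$ equals the mean of $f$ over the tangent circle centered at $x$ (taking $p=1$). So the extension does not depend on $R$, and this gives the theorem on the whole disc at once.

Several ingredients have precedents. Showing that the extensions agree on the line of centers is also the aim in [T] and [G2], and $1/(a-\overline z)$ is, up to sign, the restriction to $w=\overline z$ of the Cauchy kernel in the second variable used there. Agranovsky [A, Section 3] also evaluates a double integral over a family of curves in two ways, one of them by residues, although his integrand is a logarithmic derivative and he uses it to count zeros and poles. Our choice of $h$ is Phragmén's classical discontinuous factor [P].

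## 2. An area integral computed in two ways

Let $f$ satisfy the hypotheses of Theorem 1.1. After a rotation $p=1$, and after increasing $\tau$ if necessary, $0<\tau<1/2$. Put $T=1-\tau$. The circles (ii) are $|z-t|=1-t$, $0\le t\le T$. The smallest of them bounds the disc
$$
D=\{|z-T|<\tau\}\subset\{\Re z>1-2\tau\}. \tag{2.1}
$$
Write $f_R$ for the extension of $f$ from $|z|=R$ and $g_t$ for its extension from $|z-t|=1-t$. Let $m(t)=g_t(t)$, which is the mean of $f$ over the latter circle.

We use Cauchy's formula in the following form. If $u$ is continuous for $|z-c|\le r$ and holomorphic for $|z-c|<r$, then
$$
\frac1{2\pi}\int_0^{2\pi}\frac{u(c+re^{i\theta})}{1-qe^{-i\theta}}\,d\theta=u(c+rq)\qquad(0\le q<1). \tag{2.2}
$$

Fix $a>1$. For $0\le t\le T$ put $q=q(t)=(1-t)/(a-t)$, so that $0<q<1$, and
$$
s=s(t)=t+(1-t)q=\frac1a+\frac{t(a-1)^2}{a(a-t)}\ \ge\ \frac1a . \tag{2.3}
$$
Formula (2.2) expresses $m(t)$, $g_t(s(t))$ and $f_{\sqrt{at}}(t)$ as integrals of $f$. It shows that the first two are continuous on $[0,T]$ and that the third is bounded and continuous on $(0,1/a]$.

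**LEMMA 2.1** *For every entire function $h$,*
$$
\int_0^{1/a}f_{\sqrt{at}}(t)h(t)\,dt=\int_0^T m(t)h(t)\,dt-\int_0^T(1-q)^2g_t(s)h(s)\,dt+\frac1\pi\int_D\frac{f(z)h(z)}{a-\overline z}\,dA. \tag{2.4}
$$

**Proof.** For a measurable set $E\subset\Delta$ let
$$
I(E)=\frac1\pi\int_E\frac{f(z)h(z)}{a-\overline z}\,dA .
$$
We check that (2.4) is the equality $I(\Delta)=I(\Delta\setminus\overline D)+I(D)$.

If $z=Re^{i\theta}$, then $dA=R\,d\theta\,dR$ and $a-\overline z=a\bigl(1-(R/a)e^{-i\theta}\bigr)$. Apply (2.2) to $u=f_Rh$ and then substitute $t=R^2/a$:
$$
I(\Delta)=\int_0^1 f_R(R^2/a)\,h(R^2/a)\,\frac{2R}{a}\,dR=\int_0^{1/a}f_{\sqrt{at}}(t)h(t)\,dt .
$$

Each point of $\Delta\setminus\overline D$ can be written in exactly one way as $z=t+(1-t)e^{i\theta}$ with $0<t<T$ and $0<\theta<2\pi$. In these coordinates
$$
dA=(1-t)(1-\cos\theta)\,d\theta\,dt,\qquad a-\overline z=(a-t)(1-qe^{-i\theta}).
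$$
Since $2q(1-\cos\theta)=(1-qe^{i\theta})(1-qe^{-i\theta})-(1-q)^2$, we get
$$
\frac1\pi\,\frac{dA}{a-\overline z}=\left[1-qe^{i\theta}-\frac{(1-q)^2}{1-qe^{-i\theta}}\right]\frac{d\theta}{2\pi}\,dt .
$$
Multiply by $f(z)h(z)=g_t(z)h(z)$ and integrate in $\theta$. The middle term in the brackets contributes $0$ by Cauchy's theorem, and (2.2) evaluates the other two. Hence
$$
I(\Delta\setminus\overline D)=\int_0^T\bigl[m(t)h(t)-(1-q)^2g_t(s)h(s)\bigr]\,dt .\qquad\blacksquare
$$

## 3. Completion of the proof of Theorem 1.1

Take $x$ with $0<x<\min\{1/a,\,1-2\tau\}$, and apply Lemma 2.1 to the entire functions
$$
h_n(z)=1-\exp\bigl(-e^{\,n(x-z)}\bigr),\qquad n=1,2,\dots
$$
On the real axis $0<h_n<1$, and $h_n(t)\to1$ for $t<x$. On each halfplane $\Re z\ge x+\delta$, $\delta>0$, we have $|e^{n(x-z)}|\le e^{-n\delta}$, so $h_n\to0$ uniformly there. By (2.3) and (2.1), the last two terms of (2.4) therefore tend to $0$. Dominated convergence in the other two terms gives
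$$
\int_0^x f_{\sqrt{at}}(t)\,dt=\int_0^x m(t)\,dt .
$$
Differentiating in $x$, with $a$ fixed, we obtain
$$
f_{\sqrt{ax}}(x)=m(x)\qquad\bigl(a>1,\ \ 0<x<\min\{1/a,\,1-2\tau\}\bigr). \tag{3.1}
$$

Now let $0<R<1$ and $0<x<\min\{R^2,\,1-2\tau\}$. The number $a=R^2/x$ satisfies $a>1$ and $x<1/a$, so (3.1) gives
$$
f_R(x)=m(x).
$$
The right side does not involve $R$. Thus, if $0<R<S<1$, the functions $f_R$ and $f_S$ agree on an interval, and by the identity theorem they agree for $|z|\le R$. In particular $f=f_S$ on $|z|=R$. As $R\in(0,S)$ is arbitrary and $f$ is continuous at $0$, we have $f=f_S$ on the disc $|z|<S$. This holds for every $S<1$, so $f$ is holomorphic on $\Delta$. $\blacksquare$

## 4. Remarks

The hypothesis $\tau<1/2$ was needed only to leave a gap $(0,1-2\tau)$ between the origin and $D$, in which to place $x$. For $\tau=1/2$ the theorem fails, because $z^2/\overline z$ extends holomorphically from every circle that surrounds the origin or passes through it [G1].

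The same identity gives the variant [G2, Theorem 5.1], in which the small concentric circles are omitted. For this variant only, we use Mergelyan's theorem [R, Theorem 20.5]: if a compact set $K\subset\mathbb C$ has connected complement, then every function continuous on $K$ and holomorphic in its interior is a uniform limit of polynomials on $K$.

**THEOREM 4.1** *If $\tau>0$ and $0<r<1-2\tau$, then Theorem 1.1 remains true when (i) is required only for $r\le R\le1$.*

**Proof.** Keep the notation of Section 2, let $B=\{|z|<r\}$, and take $1<a<1/r$. The proof of Lemma 2.1 gives (2.4) with the left side replaced by
$$
I(B)+\int_{r^2/a}^{1/a}f_{\sqrt{at}}(t)h(t)\,dt .
$$
This identity involves only the values of $h$ on $K=\overline B\cup[0,1]\cup\overline D$, which consists of two disjoint closed discs joined by a segment. By Mergelyan's theorem it holds for every continuous $h$ on $K$ that vanishes outside $J=(r,\min\{1/a,\,1-2\tau\})$. For such $h$ it reads $\int_J[f_{\sqrt{at}}(t)-m(t)]h(t)\,dt=0$. Hence $f_{\sqrt{ax}}(x)=m(x)$ on $J$, and the choice $a=R^2/x$ gives
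$$
f_R(x)=m(x)\qquad\bigl(\sqrt r<R<1,\ \ r<x<\min\{R^2,\,1-2\tau\}\bigr).
$$
So the functions $f_R$, $\sqrt r<R<1$, are restrictions of a single holomorphic function $F$ on $\Delta$. It equals $f$ for $\sqrt r<|z|<1$, and therefore extends continuously to $\overline\Delta$.

The difference $f-F$ extends holomorphically from each circle of the two families, so it vanishes on such a circle as soon as it vanishes on an arc of it. Every circle (ii) has an arc in $|z|>\sqrt r$, whence $f=F$ on $\overline\Delta\setminus D$. Every point of $D$ lies on a circle $|z|=R$ with $r<R<1$, and the left half of that circle misses $D$. Hence $f=F$ on $D$ as well. $\blacksquare$

## References

[A] M. L. Agranovsky: Characterization of polyanalytic functions by meromorphic extensions into chains of circles.
arXiv:0910.3578

[G1] J. Globevnik: Analyticity on families of circles.
Israel J. Math. 142 (2004) 29–45

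[G2] J. Globevnik: Analyticity of functions analytic on circles.
J. Math. Anal. Appl. 360 (2009) 363–368; arXiv:0906.1295

[G3] J. Globevnik: Small families of complex lines for testing holomorphic extendibility.
arXiv:0911.5088

[G4] J. Globevnik: Meromorphic extensions from small families of circles and holomorphic extensions from spheres.
arXiv:1101.0136

[P] E. Phragmén: Sur une extension d'un théorème classique de la théorie des fonctions.
Acta Math. 28 (1904) 351–368

[R] W. Rudin: Real and Complex Analysis, 3rd ed.
McGraw-Hill, New York, 1987

[T] A. Tumanov: Testing analyticity on circles.
Amer. J. Math. 129 (2007) 785–790
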